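# The Amari–Čencov geodesics are shortest paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** On the space of probability densities, the α-connections of information geometry are not Riemannian for 0 < |α| < 1, and their geodesics are not those of the $L^p$-Fisher–Rao metric. We prove that for every α ∈ (−1,1) the α-geodesics are nevertheless exactly the shortest paths of an explicit, strongly convex, diffeomorphism-invariant Finsler metric. We also prove a Čencov-type theorem: a smooth invariant Finsler metric with these geodesics and constant positive flag curvature exists if and only if α ≤ √5 − 2, and it is then unique up to scale. Finally, we show that there is exactly one isometry-invariant notion of angle in normed spaces that is additive and satisfies the triangle inequality. In $L^p$ it gives the distance of our first metric.

## 1. Introduction

Let $M$ be a closed connected manifold of dimension at least 1, and let $\mathcal P$ be the space of smooth positive probability densities on $M$. Write $\mathbb E$ for integration against $\mu\in\mathcal P$. A tangent vector at $\mu$ has the form $u\mu$, with $u\in C^\infty(M)$ and $\mathbb Eu=0$. Throughout,
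$$-1<\alpha<1,\qquad p=\frac2{1-\alpha}\in(1,\infty).$$

Fix $\lambda\in\mathcal P$ and put $f=(\mu/\lambda)^{1/p}$. The geodesic equation of the α-connection says that $\ddot f$ is a multiple of $f$. Thus, up to parametrization, the α-geodesic from $\mu_0$ to $\mu_1$ is
$$\mu_t\ \propto\ \big((1-t)f_0+tf_1\big)^p\lambda ;$$
see [1, §4.3].

### What was known

For α = 0 these curves are the shortest paths of the Fisher–Rao metric $\|u\|_{L^2(\mu)}$. That metric has constant curvature 1/4 (Friedrich [5]). Up to scale it is the only invariant Riemannian metric (Čencov [4]; Bauer–Bruveris–Michor [3] for $\dim M\ge2$).

Bauer, Le Brigant, Lu and Maor [1] sought a variational principle for α ≠ 0. They found one on unnormalized densities, given by the $L^p$-Fisher–Rao metric $\|u\|_{L^p(\mu)}$. On $\mathcal P$, they showed that this metric has different geodesics whenever α ≠ 0. It is also not strongly convex. Bauer, Le Brigant and Maor [2] then proved that for α ∉ {−1,0,1} the α-connection on $\mathcal P$ is not the Levi-Civita connection of any Riemannian metric.

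Two easy constructions do not settle the matter. The $L^2(\lambda)$-angle between $f_0$ and $f_1$ has the right geodesics, but it depends on λ. Hilbert's projective metric, with norm $\max u-\min u$, is invariant, but it is neither differentiable nor strictly convex. Its minimizers include the α-geodesics for all α at once, and many other curves. To my knowledge, no invariant Finsler metric on $\mathcal P$ with exactly the α-geodesics was known for any 0 < |α| < 1.

### Results

A *$C^k$ Finsler metric* is a continuous function $F(\mu,u)$ on $T\mathcal P$ that is positively homogeneous in $u$, positive and $C^k$ for $u\ne0$, and strongly convex. The last condition means that $G_u=\frac12D_u^2F^2$ is positive definite for $u\ne0$.

The geodesics of $F$ are the regular $C^2$ curves that are critical for length. We say that $F$ *metrizes α* if these are exactly the reparametrized nonconstant α-geodesics. For α ≠ 0 the reparametrization cannot be avoided (§6).

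**Theorem A.** *For every α ∈ (−1,1),*
$$F_\alpha(\mu,u)=\frac1\pi\int_{-\infty}^{\infty}\log\|1+tu\|_{L^p(\mu)}\,\frac{dt}{t^2}$$
*is a reversible, diffeomorphism-invariant $C^2$ Finsler metric that metrizes α. Moreover:*

1. *The α-geodesic between any two densities is the unique shortest path between them.*
2. *We have $\frac{2\log 2}{\pi}\|u\|_{L^p(\mu)}\le F_\alpha(\mu,u)\le C_p\|u\|_{L^p(\mu)}$. Each $G_u$ is equivalent to the Fisher–Rao inner product, and $F_0$ is the Fisher–Rao metric.*
3. *The geodesic distance is*
$$d_\alpha(\mu_0,\mu_1)=p\left(\frac\pi2-\frac1\pi\int_0^\infty\log\frac{\|f_0+tf_1\|_{L^p(\lambda)}}{\|f_0-tf_1\|_{L^p(\lambda)}}\,\frac{dt}t\right).$$
4. *This formula defines a distance between probability measures on any measurable space. Both $F_\alpha$ and $d_\alpha$ are nonincreasing under Markov kernels.*

The next theorem extends the uniqueness and the spherical geometry of the Fisher–Rao metric. Complex powers are always principal.

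**Theorem B.** *There is a smooth diffeomorphism-invariant Finsler metric on $\mathcal P$ that metrizes α and has constant positive flag curvature if and only if*
$$\alpha\le\sqrt5-2 .$$
*In that case it is a constant multiple of $H_\alpha(\mu,u)=\operatorname{Re}w$, where $w$ is the unique solution of*
$$\int_M(w+iu)^p\,\mu=0,\qquad \operatorname{Re}w>0 .$$
*The metric $H_\alpha$ is reversible, real-analytic for $u\neq0$, and has flag curvature $(1-\alpha)^2/4$. Its only shortest paths are the α-geodesics. The distance between $\mu_0\ne\mu_1$ is $p\arg z$, where $z$ is the unique zero of $\int(zf_0-f_1)^p\lambda$ in the upper half-plane.*

The formula for $d_\alpha$ is a case of a general fact. An *angle* on a real normed space $X$ is a continuous function $\vartheta:(X\setminus0)^2\to[0,\pi]$ such that:

- $\vartheta$ defines a metric on the set of rays from the origin;
- $\vartheta(x,-x)=\pi$;
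- $\vartheta(x,y)=\vartheta(x,x+y)+\vartheta(x+y,y)$ for linearly independent $x,y$.

These are Busemann's axioms together with the triangle inequality. Many inequivalent notions of angle in normed spaces have been proposed; see the survey [14].

**Theorem C.** *On every real normed space,*
$$\angle(x,y)=\frac\pi2-\frac1\pi\int_0^\infty\log\frac{\|x+ty\|}{\|x-ty\|}\,\frac{dt}t$$
*is an angle. It is the only way to assign an angle to every normed space so that linear isometric embeddings preserve angles. It is also the only angle on $L^p[0,1]$ that is invariant under the linear isometry group.*

The unit sphere of $L^p$ is the space of signed densities of total variation one, in which α-geodesics extend to closed curves. Theorem C therefore characterizes $d_\alpha=p\angle$ by invariance on that space.

For $M=S^1$, the α-geodesic equation is the periodic generalized Proudman–Johnson equation [6]
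$$v_{txx}+(2-\alpha)v_xv_{xx}+vv_{xxx}=0.$$
By Theorem A, after a change of time it is the geodesic equation of the right-invariant Finsler metric $v\mapsto F_\alpha(dx,v_x)$.

## 2. A criterion for metrizing α

Let $\mathcal C$ be the cone of positive smooth functions on $M$. Map it onto $\mathcal P$ by $x\mapsto\mu_x=x^p\lambda/\int x^p\lambda$. The slice $\mathcal C_1=\{x\in\mathcal C:\int x\lambda=1\}$ is a chart in which α-geodesics are straight lines.

Given $F$, put
$$L(x,y)=F\big(\mu_x,\ y/x-\mathbb E_{\mu_x}(y/x)\big).$$
Then $pL$ is the pullback of $F$ to $\mathcal C$, and $L(cx,cy+c'x)=L(x,y)$ for $c>0$.

Derivatives of $L$ are taken where $y\notin\mathbb Rx$, and $L_{xy}[k,h]$ denotes differentiation in $x$ along $k$ and in $y$ along $h$. Strong convexity means that $L_{yy}$ is positive semidefinite with kernel $\operatorname{span}(x,y)$. The following lemma goes back to Hamel [9].

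**Lemma 1.** *A $C^2$ Finsler metric metrizes α if and only if*
$$L_{xy}[y,h]=L_x[h]\quad\text{for all }h.\tag{1}$$
*This holds if $L_{xy}$ is symmetric. Under (1), α-geodesics are the unique shortest piecewise $C^1$ paths, up to monotone reparametrization.*

*Proof.* The Euler–Lagrange equation is
$$L_{yy}[\ddot x,h]+L_{xy}[\dot x,h]-L_x[h]=0.$$
Lines solve it exactly when (1) holds. In that case, on $\mathcal C_1$ it reduces to $\ddot x\in\mathbb R\dot x$, so there are no other solutions. If $L_{xy}$ is symmetric, homogeneity gives $L_{xy}[y,h]=L_{xy}[h,y]=L_x[h]$.

Fix $x_0\in\mathcal C_1$, and let $S(x)$ be the $L$-length of the segment from $x_0$ to $x\in\mathcal C_1$. For $x\ne x_0$, (1) gives
$$DS(x)[h]=\int_0^1\frac d{dt}\Big(tL_y\big(x_0+t(x-x_0),\,x-x_0\big)[h]\Big)dt=L_y(x,x-x_0)[h].$$
By strong convexity this is at most $L(x,h)$. For $h$ tangent to $\mathcal C_1$, equality requires $h\in\mathbb R_{\ge0}(x-x_0)$.

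Integrate this inequality along a path from its last visit to $x_0$. The length of the path is at least the value of $S$ at its endpoint, with equality only if the path moves monotonically along the segment. ∎

## 3. Proof of Theorem C

For nonzero real numbers $a,b$,
$$\int_0^\infty\log\left|\frac{a+tb}{a-tb}\right|\frac{dt}t=\frac{\pi^2}2\operatorname{sgn}(ab).\tag{2}$$
Indeed, scaling and the substitution $t\mapsto1/t$ reduce this to $4\sum_{k\ge0}(2k+1)^{-2}=\pi^2/2$. The integrand has constant sign, which justifies the uses of Fubini's theorem below.

### Existence

The function $\angle$ is unchanged by positive rescaling of either argument. For unit vectors,
$$|1-t|\le\|x\pm ty\|\le1+t.$$
By (2) and dominated convergence, $\angle$ is continuous with values in $[0,\pi]$, and $\angle(x,-x)=\pi$. Also $\angle(x,y)=0$ forces $\|x-ty\|=|1-t|$ for all $t>0$, hence $x=y$.

Additivity and the triangle inequality each involve a space of dimension at most three. We use the following consequence of Brunn's theorem.

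> **Kalton–Koldobsky–Yaskin–Yaskina [7, §4].** For every norm on $\mathbb R^3$ there are a probability measure $m$ on $S^2$ and a constant $c$ such that $\log\|x\|=\int\log|\langle\xi,x\rangle|\,dm(\xi)+c$ for all $x\neq0$.

In particular $m\{\langle\xi,x\rangle=0\}=0$ for $x\ne0$. Inserting this representation and applying (2) gives
$$\angle(x,y)=\pi\, m\{\xi:\langle\xi,x\rangle\langle\xi,y\rangle<0\}.$$
Symmetry, additivity and the triangle inequality hold for the indicator of this event, for almost every ξ. Hence they hold for $\angle$.

### Uniqueness

We use the solution of Hilbert's fourth problem in the plane.

> **Pogorelov, Ambartzumian, Alexander [8].** Let $d$ be a continuous metric on $\mathbb R^2$ that is additive along lines. Then there is a Borel measure $m$ on the set of lines such that $d(v,v')$ is the measure of the lines meeting $[v,v']$, and the lines through any given point form a null set.

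**Lemma 2.** *Let $\vartheta$ be an angle on $V\oplus\mathbb Rz$, where $\dim V=2$. Suppose that $\vartheta(z,z+v)$ depends only on $\|v\|$ for $v\in V$. Then $\vartheta=\angle$ on $V$.*

*Proof.* Apply the quoted theorem to $d(v,v')=\vartheta(z+v,z+v')$. Discard the lines through $0$, and write the others as $\{\xi=1\}$ with $\xi\in V^*\setminus0$. For $v\ne0$ and $r>0$,
$$m\{\xi(v)>r\}=\vartheta(z,z+v/r).\tag{3}$$

Additivity and continuity give $\vartheta(z,v)+\vartheta(z,-v)=\pi$. Letting $r\to0$ in (3) for $\pm v$ therefore gives $m\{\xi(v)\ne0\}=\pi$. It follows that $m$ is finite and that the sets $\{\xi(v)=0\}$ all have the same mass. These sets are disjoint for nonproportional $v$, so they are null.

Thus $m/\pi$ is a probability measure; write $\mathbf E$ for its expectation. By (3) and the hypothesis, the law of $\xi(v)/\|v\|$ does not depend on $v$. For independent $x,y\in V$,
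$$\vartheta(x,y)=\lim_{R\to\infty}d(Rx,Ry)=m\{\xi(x)\xi(y)<0\}.$$
By (2), this says
$$\vartheta(x,y)=\frac\pi2-\frac1\pi\int_0^\infty\mathbf E\log\frac{|\xi(x+ty)|}{|\xi(x-ty)|}\,\frac{dt}t,$$
where the random variable is integrable for almost every $t$.

For such $t$, the variables $Z_\pm=\log\big(|\xi(x\pm ty)|/\|x\pm ty\|\big)$ have the same law, and $Z_+-Z_-$ is integrable. Their truncations to $[-k,k]$ have equal means and differ by at most $|Z_+-Z_-|$. Dominated convergence gives $\mathbf E(Z_+-Z_-)=0$. The expectation above is therefore $\log(\|x+ty\|/\|x-ty\|)$. ∎

Suppose that angles $\vartheta$ are assigned to all normed spaces and are preserved by linear isometric embeddings. Given a normed plane $V$, form the $\ell^1$-sum $V\oplus_1\mathbb Rz$. Each pair $z,\ v/\|v\|$ is isometric to the standard basis of $\ell^1_2$. Lemma 2 applies, so $\vartheta=\angle$.

Now let $\vartheta$ be an invariant angle on $L^p[0,1]$. Fix $0<a<1$ and let $z=1_{[a,1]}$. Suppose that $v\in L^p[0,a]$ is nonzero almost everywhere and $\|v\|^p=a$. Put $\tau(t)=\int_0^t|v|^p$. The map $h\mapsto v\cdot(h\circ\tau)$ is a surjective isometry of $L^p[0,a]$ sending $1$ to $v$. Extend it by the identity on $L^p[a,1]$.

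By invariance and density, $\vartheta(z,z+v)$ depends only on $\|v\|$ for all $v\in L^p[0,a]$. So $\vartheta=\angle$ on $L^p[0,a]$. Letting $a\to1$ completes the proof. ∎

## 4. Proof of Theorem A

Write $F=F_\alpha$. It is homogeneous and even in $u$. It depends only on the law of $u$ under μ, so it is invariant. For $p=2$, direct integration gives $F=\|u\|_{L^2(\mu)}$.

**Step 1: bounds.** Let $\|u\|_{L^p(\mu)}=1$. Since $\mathbb Eu=0$, we have $\|1+tu\|_{L^p(\mu)}\ge\max(1,|t|-1)$. Integrating gives $F\ge2\log2/\pi$.

Put $r=\min(p,2)>1$. The inequality $|1+a|^p\le1+pa+C(|a|^p+|a|^r)$ gives
$$\mathbb E|1+tu|^p\le1+C(|t|^p+|t|^r).$$
Hence $F\le C_p$. In particular, $F$ is continuous at the zero section.

Substituting $t=-1/s$ gives, with norms in $L^p(\lambda)$,
$$L(x,y)=\frac1\pi\lim_{R\to\infty}\int_{-R}^R\log\frac{\|y-sx\|}{|s|\,\|x\|}\,ds=\frac1\pi\int_0^\infty\frac{g(t)}{t^2}\,dt,\tag{4}$$
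where
$$g(t)=\log\frac{\|x+ty\|\,\|x-ty\|}{\|x\|^2}.$$
This is immediate when $\mathbb E_{\mu_x}(y/x)=0$. It holds for every $y$, because replacing $y$ by $y+cx$ changes the truncated integral by $o(1)$.

**Step 2: regularity.** Let $u\ne0$ and $n(s)=\|u-s\|_{L^p(\mu)}>0$. Choose $R>\sup|u|$ and put $I=[-R,R]$.

The part of the integral in (4) with $|s|>R$ is $\int_0^{1/R}g(t)t^{-2}dt$. It is smooth in $(\mu,u)$, because on this range $g$ is jointly smooth, even in $t$, and zero at $t=0$.

Up to a constant, the remaining part is $p^{-1}\int_I\log n^p$. Since $p-2>-1$, the function $|\cdot|^{p-2}$ is locally integrable. The curve $a\mapsto|a-\cdot|^p$ is therefore $C^1$ into $C(I)$ and $C^2$ into $L^1(I)$. The same then holds for $(\mu,u)\mapsto n^p$, using the supremum norm on $\mu/\lambda$ and $u$.

The derivative of $\int_I\log n^p$ is $\int_ID(n^p)/n^p$. This pairs a $C^1$ map into $L^1(I)$ with a $C^1$ map into $C(I)$. So $F$ is $C^2$, and we may differentiate twice under the integral.

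**Step 3: strong convexity.** We write the Hessian as an integral of nonnegative terms. The computation is a Picone-type identity, and an infinitesimal form of Brunn's theorem.

Fix μ and $u\ne0$, and let $J(a)=|a|^{p-2}a$. The first two derivatives of the $L^p(\mu)$-norm at $u-s$ are represented by
$$\ell_s(h)=n^{1-p}\,\mathbb E[J(u-s)h],$$
$$B_s(h,k)=(p-1)\Big(n^{1-p}\,\mathbb E\big[|u-s|^{p-2}hk\big]-\frac{\ell_s(h)\ell_s(k)}n\Big).$$
By Fubini's theorem, $B_s$ is defined for almost every $s$, and $s\mapsto\ell_s(h)$ is locally absolutely continuous. Direct calculation gives
$$\partial_s\ell_s(h)=-B_s(1,h),\qquad B_s(u-s,h)=0,\tag{5}$$
$$B_s(h,h)=(p-1)\,n^{1-p}\min_{c\in\mathbb R}\mathbb E\Big[|u-s|^{p-2}\big(h-c(u-s)\big)^2\Big]\ \ge0.\tag{6}$$

Let $\mathbb Ev=0$, and put $\phi(s)=\ell_s(v)$ and $\psi(s)=\ell_s(u)$. Then
$$\pi DF[v]=\int_{\mathbb R}\frac\phi n\,ds,\qquad \pi D^2F[v,v]=\int_{\mathbb R}\Big(\frac{B_s(v,v)}n-\frac{\phi^2}{n^2}\Big)ds.\tag{7}$$

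Since $J$ is strictly increasing and $\mathbb Eu=0$,
$$\psi=n^{1-p}\,\mathbb E\big[(J(u-s)-J(-s))\,u\big]>0.$$
Also $n=\ell_s(u-s)=\psi+sn'$, so $(s/n)'=\psi/n^2$. By (5), $B_s(u,v)=-s\phi'$ and $B_s(u,u)=-s\psi'$.

Set $v_s=v-(\phi(s)/\psi(s))\,u$. Expanding gives $B_s(v_s,v_s)=B_s(v,v)+s(\phi^2/\psi)'$, and therefore
$$\frac{B_s(v_s,v_s)}n=\frac{B_s(v,v)}n-\frac{\phi^2}{n^2}+\Big(\frac sn\,\frac{\phi^2}\psi\Big)'.$$

For $\mathbb Eh=0$, Taylor expansion as $|s|\to\infty$ gives
$$\ell_s(h)=\frac{(p-1)\,\mathbb E[uh]}{|s|}+O\big(s^{-2}\,\mathbb E|h|\big).\tag{8}$$
Thus $\phi^2/\psi\to0$ while $s/n$ stays bounded, and the boundary terms vanish. We obtain
$$D^2F[v,v]=\frac1\pi\int_{\mathbb R}\frac{B_s(v_s,v_s)}{n(s)}\,ds.\tag{9}$$

Write $v=bu+v^\perp$, with $v^\perp$ orthogonal to $1$ and $u$ in $L^2(\mu)$. For $s\in[R,R+1]$, the weight $|u-s|^{p-2}$ is bounded below. So (6) and (9) give
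$$D^2F[v,v]\ge c\,\mathbb E(v^\perp)^2\quad\text{for some }c>0.$$

In the other direction, (7) and (8) give $|DF[v]|\le C\,\mathbb E|v|$. The function $\int_{\mathbb R}|u-s|^{p-2}n^{-p}ds$ is bounded on $M$, so (7) also gives $D^2F[v,v]\le C\,\mathbb Ev^2$.

Now $G_u=F\,D^2F+(DF)^2$ and $DF[v]=bF+DF[v^\perp]$. The three estimates show that $G_u(v,v)$ is comparable to $\mathbb Ev^2$. Hence $F$ is a $C^2$ Finsler metric, and assertion 2 holds.

**Step 4: geodesics.** Restrict $x,y$ to any finite-dimensional subspace of $C^\infty(M)$, and let $h,k$ belong to it. The operator
$$\partial_{x,h}\partial_{y,k}-\partial_{x,k}\partial_{y,h}$$
annihilates, in the sense of distributions, every continuous function of $y-sx$ and every continuous function of $x$ alone. The limit in (4) is locally uniform, so the operator annihilates $L$. Since $L$ is $C^2$, the form $L_{xy}$ is symmetric. By Lemma 1, $F$ metrizes α and assertion 1 holds.

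**Step 5: distance.** Let $x\in\mathcal C$ and $y\notin\mathbb Rx$. In the definition of $\angle$, substitute $\tau=(t-1)/(t+1)$ and use (2). This gives
$$\angle(x-\varepsilon y,\,x+\varepsilon y)=\frac2\pi\int_0^1\frac{g(\varepsilon/\tau)-g(\varepsilon\tau)}{1-\tau^2}\,d\tau .$$
Near zero, $g'(t)=O(t)$. So the interval $[\frac12,1]$ contributes $O(\varepsilon^2)$, as does the term $g(\varepsilon\tau)$ on $[0,\frac12]$. By (4) and dominated convergence, what remains is
$$\frac{2\varepsilon}\pi\int_{2\varepsilon}^\infty\frac{g(t)}{t^2-\varepsilon^2}\,dt=2\varepsilon L(x,y)+o(\varepsilon).$$

Take $y=f_1-f_0$. By additivity, the continuous function
$$r\longmapsto\angle(f_0,f_0+ry)-\int_0^rL(f_0+ty,y)\,dt$$
has symmetric derivative zero at every point of $(0,1)$. It is therefore constant. The α-geodesic thus has $F$-length $p\angle(f_0,f_1)$, which proves assertion 3.

**Step 6: monotonicity.** A Markov kernel replaces the score $u$ by its conditional expectation given the output. By Jensen's inequality, this does not increase $\|1+tu\|_{L^p}$ for any $t$. So it does not increase $F$.

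On an arbitrary measurable space, $d_\alpha$ is independent of the dominating measure λ. It is a distance by Theorem C.

The function $(1+r^{1/p})^p$ is concave for $r>0$, since its derivative is $(1+r^{-1/p})^{p-1}$. The function $|1-r^{1/p}|^p$ is convex, since its derivative is $J(1-r^{-1/p})$. Apply the data-processing inequality for $f$-divergences, with $r$ rescaled by $t^p$. It shows that a Markov kernel cannot decrease $\|f_0+tf_1\|$ or increase $\|f_0-tf_1\|$. This proves assertion 4. ∎

## 5. Proof of Theorem B

Put $p_*=(3+\sqrt5)/2$. Since $\alpha=(p-2)/p$,
$$\alpha\le\sqrt5-2\iff p\le p_*\iff\alpha(2p-1)\le1.\tag{10}$$

Suppose that a smooth $F$ metrizes α. Every three-dimensional subspace of $C^\infty(M)$ that meets $\mathcal C$ gives a totally geodesic surface in $\mathcal P$. Every flag is tangent to such a surface, and flag curvature is computed there.

For a function $q(x,y)$, write $\delta q=q_x[y]$. Berwald's formula [10, 12] for the flag curvature of $L$ is
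$$K=\frac{P^2-\delta P}{L^2},\qquad\text{where } P=\frac{\delta L}{2L}.$$
The curvature of $F$ is $K/p^2$.

Describing projectively flat metrics of positive curvature by complex equations is an idea of Bryant [11] and Shen [12]; see also [13]. Here we show that invariance determines the complex equation, and then decide when its solution is convex.

### 5.1. Invariance determines the metric

Let $F$ be invariant, metrize α, and have constant positive curvature. Rescale it so that $K=1$. Then
$$\delta L=2PL,\qquad\delta P=P^2-L^2,\qquad\delta L_y=L_x,$$
the last being (1). We also have the commutation rule $(\delta q)_y=\delta q_y+q_x$.

Differentiating the first identity in $y$ gives $L_x=(PL)_y$. Apply δ to this, using $\delta L_x=(2PL)_x$ and $\delta P_y=2PP_y-2LL_y-P_x$. The result is $P_x=PP_y-LL_y$. These are Berwald's equations. For $w=L+iP$ they combine into
$$w_x=-iw\,w_y.\tag{11}$$

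Fix $(x,y)$. Let $T$ be the complex-linear extension of $w_y$ at this point, and put
$$\zeta=wx+iy.$$
Then $\operatorname{Re}\zeta>0$. Homogeneity gives $w_y[y]=w$ and $w_x[x]=-w$. With (11), this yields
$$Tx=-i,\qquad T\zeta=0.\tag{12}$$

Diffeomorphisms act linearly on $x$ and $y$, by $h\mapsto(h\circ\varphi)(\varphi^*\lambda/\lambda)^{1/p}$. A vector field $X$ acts by $D_Xh=Xh+p^{-1}h\operatorname{div}X$. Both $L$ and $P$ are invariant, so (11) gives
$$0=w_x[D_Xx]+w_y[D_Xy]=-iT[D_X\zeta]=-\frac ip\,T\big[\zeta^{1-p}\operatorname{div}(\zeta^pX)\big].$$

By linearity this also holds for complex vector fields $X$. The function $\zeta^p$ has no zeros, and on the connected manifold $M$ every smooth function of integral zero is a divergence. Thus $T$ vanishes on $\{h:\int\zeta^{p-1}h\lambda=0\}$. Hence $Th=c\int\zeta^{p-1}h\lambda$ for some $c\in\mathbb C$.

By (12), $\int\zeta^{p-1}x\lambda\ne0$ and $\int\zeta^p\lambda=0$. With $u=y/x$ and $\mu=\mu_x$, this says that $w$ is a simple zero of
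$$Q(w)=\mathbb E(w+iu)^p\tag{13}$$
in the right half-plane. From now on, $u$ is nonconstant but need not have mean zero.

### 5.2. The zeros of Q

Since $Q(w)=w^p\,\mathbb E(1+iu/w)^p$, every zero with $\operatorname{Re}w>0$ satisfies
$$|w|\le c_p\sup|u|\tag{14}$$
for a constant $c_p$ depending only on $p$.

**Lemma 3.** *If $1<p\le3$, then $Q$ has exactly one zero with $\operatorname{Re}w>0$, and it is simple.*

*Proof.* Let $p<3$. On the imaginary axis,
$$\operatorname{Re}Q(-is)=\cos(\pi p/2)\,\mathbb E|u-s|^p<0 .$$
Along a large semicircle from $-iR$ to $iR$, the argument of $Q$ runs from about $-\pi p/2$ to about $\pi p/2$. Returning along the imaginary axis, it stays in $(\pi/2,3\pi/2)$, and so it ends near $2\pi-\pi p/2$. The total change is $2\pi$, and the argument principle gives the claim.

For $p=3$, put $z=iw$. The real cubic $\mathbb E(u-z)^3$ has negative derivative on $\mathbb R$. It therefore has one simple real root and one pair of nonreal conjugate roots. ∎

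For $p\le3$, the implicit function theorem shows that this zero $w(\mu,u)$ is real-analytic. It depends only on the law of $u$, and
$$w(cu+c')=c\,w(u)-ic'\quad(c>0),\qquad w(-u)=\overline{w(u)}.$$
Thus $H_\alpha=\operatorname{Re}w$ is positive, homogeneous, reversible and invariant. By (14), it extends continuously to $u=0$. By §5.1, it is the only candidate up to scale.

Conversely, implicit differentiation of $\int(wx+iy)^p\lambda=0$ gives (11). Hence $w_{xy}=-\frac i2(w^2)_{yy}$ is symmetric, and $\delta w=-iw^2$. The real and imaginary parts of the last equation give $P=\operatorname{Im}w$ and $K=1$.

Along the segment $f_0+t(f_1-f_0)$, that equation gives $w(t)=w_0/(1+itw_0)$. The $L$-length of the segment is therefore $\arg z$, where $z=1+iw_0$. The equation for $w_0$ becomes $\int(zf_0-f_1)^p\lambda=0$.

By Lemma 1, it remains to prove two things: $H_\alpha$ is strongly convex for $p\le p_*$, and no solution from §5.1 is convex for $p>p_*$.

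### 5.3. The Hessian

Consider any local branch $w(u)$ of simple zeros of (13), for any $p>1$. Put
$$\sigma=\operatorname{Re}w,\qquad\eta=w+iu,\qquad\beta=\arg\eta\in(-\tfrac\pi2,\tfrac\pi2),\qquad W=\mathbb E\eta^{p-1}\ne0.$$

From $\mathbb E\eta^p=0$ we get $\mathbb E[\eta^{p-1}u]=iwW$. The numbers $W$ and $iwW$ are independent over $\mathbb R$. Every real $v$ therefore has a unique decomposition
$$v=a+bu+v_0,\qquad a,b\in\mathbb R,\qquad\mathbb E[\eta^{p-1}v_0]=0 .$$
The Hessian of $w$ annihilates $1$ and $u$, and $Dw[v_0]=0$. Differentiating $\mathbb E\eta^p=0$ twice along $v_0$ gives
$$D^2\sigma[v,v]=(p-1)\,\mathbb E\Big[\operatorname{Re}\Big(\frac{\eta^{p-2}}W\Big)v_0^2\Big].\tag{15}$$

So σ is strongly convex if $\operatorname{Re}(\eta^{p-2}/W)>0$ everywhere on $M$. It is not convex if this weight is negative somewhere, because every nonempty open set supports a nonzero $v_0$ satisfying the two linear constraints.

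We also need the following consequence of $2\sigma=\eta+\bar\eta$ and $\mathbb E\eta^p=0$:
$$2\sigma W=\mathbb E\big[|\eta|^pe^{i(p-2)\beta}\big].\tag{16}$$

### 5.4. Strong convexity for $p\le p_*$

If $1<p\le2$, then $|\arg W|<(p-1)\pi/2$ and $|(p-2)\beta|\le(2-p)\pi/2$. These bounds sum to $\pi/2$, so the weight in (15) is positive.

For $p>2$ we need a sharper bound on $\arg W$.

**Lemma 4.** *For $0<\alpha<1$ and $-\frac\pi{2\alpha}\le\chi\le\frac\pi2$,*
$$\sin\alpha\chi\le\sin\frac{\alpha\pi}2\,\sin\chi+\alpha\cos\frac{\alpha\pi}2\,\cos\chi .$$

*Proof.* Let $r(\chi)$ be the right side minus the left side. Then
$$r(-\tfrac\pi2)=r'(-\tfrac\pi2)=0,\qquad r''+r=q,\quad\text{where } q(\chi)=-(1-\alpha^2)\sin\alpha\chi .$$

For $|\chi|<\pi/2$,
$$\cos^2\chi\,\Big(\frac r{\cos\chi}\Big)'=\int_{-\pi/2}^\chi q(\tau)\cos\tau\,d\tau\ge0,$$
because the integrand is odd and is positive for $\tau<0$. Since $r/\cos\chi\to0$ at $-\pi/2$, we get $r\ge0$ on $[-\pi/2,\pi/2]$.

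For $\chi\le-\pi/2$, integrate $r(\chi)=\int_{-\pi/2}^\chi\sin(\chi-\tau)q(\tau)\,d\tau$ by parts:
$$r(\chi)=\big(1-\cos(\chi+\tfrac\pi2)\big)\,q(-\tfrac\pi2)-\int_\chi^{-\pi/2}\big(1-\cos(\chi-\tau)\big)\,q'(\tau)\,d\tau .$$
This is nonnegative, because $q(-\pi/2)>0$ and $q'\le0$ on $[-\pi/(2\alpha),0]$. ∎

Let $2<p\le p_*$, and put
$$\chi=p\beta-\frac{(p-1)\pi}2,\qquad\gamma=\frac{\alpha(p-1)\pi}2.$$
Then $\alpha\chi=(p-2)\beta-\gamma$ and $-(2p-1)\pi/2<\chi<\pi/2$. By (10), Lemma 4 applies at every point of $M$.

Multiply its inequality by $|\eta|^p$ and take expectations. The right side vanishes because $\mathbb E\eta^p=0$. By (16), we obtain $\operatorname{Im}(e^{-i\gamma}W)\le0$.

Formula (16) also gives $|\arg W|<\pi/2$, and we have $0<\gamma<\pi/2$. Hence $\arg W\le\gamma$. Replacing $u$ by $-u$ gives $|\arg W|\le\gamma$. Therefore
$$\big|(p-2)\beta-\arg W\big|<\frac{(p-2)\pi}2+\gamma=\alpha(2p-1)\frac\pi2\le\frac\pi2 .$$
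The weight in (15) is positive, including when $p=p_*$. This proves existence.

### 5.5. Nonexistence for $p>p_*$

Fix a smooth function $u$. By concentrating $\mu_k\in\mathcal P$ near two points, we can make the law of $u$ converge weakly to any two-point law supported in the range of $u$. The corresponding functions $Q_k$ then converge uniformly on bounded subsets of the closed right half-plane. Let $w_k$ be the zeros supplied by §5.1, with corresponding $\eta_k$ and $W_k$.

*Case $p_*<p\le3$.* Choose $\beta_1<\pi/2$ close to $\pi/2$, and put $\beta_2=\beta_1-\pi/p$. Let $u$ have range $[-\tan\beta_1,\tan\beta_1]$. Give the limit law masses proportional to $\cos^p\beta_j$ at the points $\tan\beta_j$, for $j=1,2$.

For this law $Q(1)=0$, because $e^{ip\beta_1}+e^{ip\beta_2}=0$. By (16), $\arg W=(p-2)(\beta_1+\beta_2)/2$. Hurwitz's theorem and Lemma 3 give $w_k\to1$.

At a minimum point of $u$, the argument of $W_k/\eta_k^{p-2}$ therefore tends to
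$$(p-2)\Big(2\beta_1-\frac\pi{2p}\Big).$$
As $\beta_1\to\pi/2$, this tends to $\alpha(2p-1)\pi/2$, which lies in $(\pi/2,5\pi/6]$. So the weight in (15) is negative at that point for suitable $\beta_1$ and $k$.

*Case $p>3$.* Choose $R>1$ so large that $2(p-2)\arctan(R/c_p)>\pi$. Let $u$ have range $[-R,R]$, and take the limit law $\frac12(\delta_{-1}+\delta_1)$.

By (14), a subsequence of $w_k$ converges to some $w$ with $\operatorname{Re}w\ge0$ and $(w+i)^p+(w-i)^p=0$. Then $|w+i|=|w-i|$, so $w$ is real. Applying (14) to the limit law gives $0\le w\le c_p$.

For large $k$, the function $(p-2)\arg\eta_k$ on $M$ therefore covers an interval of length greater than π. The weight in (15) is again negative somewhere.

Both cases contradict convexity. This completes the proof of Theorem B. ∎

## 6. Remarks

**The change of time is necessary.** Suppose that the affinely parametrized α-geodesics were the constant-speed geodesics of a Finsler metric. That metric would be of Berwald type. By Szabó's averaging argument [15], the α-connection would then be Riemannian on each of the totally geodesic surfaces of §5. By Beltrami's theorem, its Ricci tensor there would be parallel. But that tensor is $(1-\alpha^2)/4$ times the Fisher–Rao metric, whose covariant derivative is $\alpha\,\mathbb E[u_1u_2u_3]$. This forces α = 0.

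**Finite sample spaces.** The proofs of Theorem A and of existence in Theorem B apply without change when $M$ is a finite set. Both metrics depend only on the law of the score, so they are invariant under sufficient statistics in Čencov's original sense.

**Stable projections.** For $p\le2$, the last part of the proof of Lemma 2 applies to a symmetric $p$-stable random functional. It identifies $\angle/\pi$ on $\ell^p$ with the sign-disagreement probability studied in [16]. For $p>2$ no such functional exists.

**Scope.** We claim only $C^2$ regularity for $F_\alpha$ in general. We do not classify all invariant metrics on $\mathcal P$ that metrize α. The uniqueness statements are those of Theorems B and C.
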